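\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Sharp rate of extinction]{The sharp rate of extinction for anisotropic non-Newtonian fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast non-negative solutions to
\[
\partial_t u=\sum_{i=1}^N\partial_i(|\partial_iu|^{p_i-2}\partial_iu),\qquad 1<p_1\le\dots\le p_N<2,
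\]
vanish at their extinction time $T^*$. The rate is $(T^*-t)^{1/(2-p_1)}$, and the harmonic mean $p$ of the exponents only decides when this law is universal. It bounds the local solutions of all equations with measurable coefficients if and only if $p\ge 2N/(N+1)$. Below this threshold the decay is still algebraic, but it can be arbitrarily slow. For the Cauchy--Dirichlet problem we prove the matching lower bound in every bounded domain. For the prototype with $p\ge 2N/(N+1)$, every non-negative solution satisfies $\|u(\cdot,t)\|_\infty=(T^*-t)^{1/(2-p_1)+o(1)}$ in boxes and, when the exponents are distinct, in convex polytopes and uniformly convex domains. Finally, the separate-variable profile of the isotropic theory is lost: the support of a bell-shaped solution in a ball collapses onto a set of measure zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

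Let $\Omega\subset\R^N$ be open, $N\ge2$. This paper concerns non-negative solutions to equations modelled on
\begin{equation}\label{prototype}
\partial_tu=\Delta_{\bf p}u:=\sum_i\partial_i(|\partial_iu|^{p_i-2}\partial_iu),\qquad 1<p_1\le\dots\le p_N<2 .
\end{equation}
If $\Omega$ is bounded and $u$ vanishes on $\partial\Omega$, then $u$ becomes identically zero at a finite time $T^*$ (see \cite{AS2}). One would like to know how fast this happens, and in what shape.

For isotropic fast diffusion the answer is classical. Above the Sobolev exponent, solutions behave like a power of $T^*-t$ times a positive function of $x$. This goes back to Berryman and Holland \cite{BH}; see also \cite{DKV,BF} and, for the $p$-Laplacian, where the power is $1/(2-p)$, \cite{DK,SV}. The operator $\Delta_{\bf p}$ is not homogeneous, so variables do not separate, and it is not even clear which exponent should replace $p$. The usual candidate is the harmonic mean $p=N/\sum_i(1/p_i)$. We show that the right one is $p_1$. Here is a special case of our results.

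\medskip
\noindent\fbox{\begin{minipage}{.97\textwidth}
{\bf Extinction in a ball.} Let $p_1<\dots<p_N$ and $p\ge 2N/(N+1)$. Let $u\not\equiv0$ be a bounded non-negative solution to \eqref{prototype} in a ball centered at the origin, vanishing on its boundary.
\begin{itemize}
\item[1.] Whatever the initial datum,
\[
\lim_{t\uparrow T^*}\frac{\log\|u(\cdot,t)\|_\infty}{\log (T^*-t)}=\frac1{2-p_1}.
\]
\item[2.] If the datum is even and non-increasing in each $|x_i|$, then $\|u(\cdot,t)\|_\infty$ lies between two positive multiples of $(T^*-t)^{1/(2-p_1)}$, while the measure of the support of $u(\cdot,t)$ tends to zero.
\end{itemize}
\end{minipage}}

\subsection*{Novelty and Significance}

\subsubsection*{Origins}
The closest earlier work is that of Ciani, Henriques and Skrypnik \cite{CHS}. They derived integral Harnack inequalities for equations with measurable coefficients and, when $\lambda=N(p-2)+p>0$, two upper bounds for the supremum near $T^*$. The first has the exponent $1/(2-p)$ and holds in intrinsic cubes which, unless the $p_i$ coincide, leave every bounded set as $t\uparrow T^*$. The second holds in fixed cubes and has the exponent $\lambda_1/((2-p_1)\lambda)$, where $\lambda_1=N(p_1-2)+p$. This is smaller than $1/(2-p_1)$ for unequal $p_i$, and it gives no decay if $\lambda_1\le0$.

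Antontsev and Shmarev proved extinction in finite time \cite{AS2} and showed that anisotropy can localize solutions in space \cite{AS1}. Feo, V\'azquez and Volzone \cite{FVV} studied the Cauchy problem for $\lambda>0$, where there is no extinction. To our knowledge, for unequal exponents neither the sharp rate nor the failure of the separate-variable behaviour was known, and no local rate was available for $\lambda\le0$.

\subsubsection*{The role of intrinsic geometry}
During a time $\theta$, a solution of size $M$ diffuses over the distance $(\theta M^{p_i-2})^{1/p_i}$ in the direction $x_i$. Near extinction the longest of these distances is the first one. It is comparable to the size of the domain exactly when $M\approx\theta^{1/(2-p_1)}$, and then the distances corresponding to $p_j>p_1$ tend to zero. Seen from those directions, diffusion along $x_1$ acts as a strong absorption, and the solution behaves as in the semilinear problem of \cite{FH}. A slower rate would force the solution to concentrate at a point. The main task is to exclude this, both in the interior and at the boundary.

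\subsubsection*{Future Perspectives}
Three questions are left open. For general data we identify the exponent, but we obtain the upper bound with no loss only for two classes of data. We do not prove convergence to a self-similar profile. Finally, the threshold $2N/(N+1)$ is shown to be optimal for measurable coefficients; for the prototype our results extend slightly below it, and we do not know how far they persist.

\subsection*{Method}
In the interior we estimate $\int u^r\,dx$ backward in time for $r<1$, and we tie $1-r$ to the length of a logarithmic cut-off. This reaches and crosses the critical exponent, where $L^1$-$L^\infty$ estimates fail. At the boundary we use rescaling and Liouville theorems, following the scheme of \cite{GS,PQS}, together with reflections in narrow strips as in \cite{Da}. The operator can only be reflected in coordinate hyperplanes, whereas a curved boundary produces oblique limit domains. We overcome this by a second rescaling, as $t\to-\infty$, in which the anisotropy itself aligns the boundary with the axes.

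\subsection*{Structure of the paper}
The results are stated in Section \ref{main}, and Section \ref{setting} fixes the notation. Section \ref{local} treats local solutions. Sections \ref{lower} and \ref{upper} contain the lower and upper bounds for the Cauchy--Dirichlet problem, and Section \ref{collapse} the collapse of the support. The energy estimates are postponed to the Appendix.

\section{Main Results and Applications}\label{main}

We consider the equations
\begin{equation}\label{EQ}
\partial_tu=\sum_i\partial_iA_i(x,t,u,Du)\qquad\text{weakly in }\Omega_T=\Omega\times(0,T),
\end{equation}
where the $A_i$ are Carath\'eodory functions such that, for some $C_o,C_1>0$,
\begin{equation}\label{structure}
A_i(x,t,s,\xi)\,\xi_i\ge C_o|\xi_i|^{p_i},\qquad |A_i(x,t,s,\xi)|\le C_1|\xi_i|^{p_i-1}.
\end{equation}
This is the class for which extinction is studied in \cite{CHS}. We fix $\kappa\in(0,1/2)$ with $1+\kappa\le p_i\le2-\kappa$ for all $i$, and call $\{N,\kappa,C_o,C_1\}$ the \emph{data}. Constants that depend only on the data are thus uniform in the exponents. We set
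\[
\alpha=\frac1{2-p_1},\qquad \beta_i=\frac{p_i-p_1}{p_i(2-p_1)},\qquad \lambda=N(p-2)+p,\qquad \K_\rho=\prod_i\{|x_i|<\rho^{p/p_i}\}.
\]

\begin{theorem}[Local rate of extinction]\label{T1}
There exist positive constants $\gamma,a_o,\e_o$, depending only on the data, with the following property. Let $u$ be a non-negative, locally bounded, local weak solution to \eqref{EQ}-\eqref{structure}. Suppose that $\overline{\K}_\rho\times[T^*-\theta_o,T^*]\subset\Omega_T$ and $u(\cdot,T^*)=0$ in $\K_\rho$. Then for all $0<\theta\le\theta_o$
\begin{equation}\label{rate}
\sup_{\K_{\rho/2}\times(T^*-\theta,T^*)}u\le\gamma\Big(\frac{\theta}{\theta_o}\Big)^{a}\bigg\{\sup_{\K_\rho\times(T^*-\theta_o,T^*)}u+\sum_i\Big(\frac{\theta_o}{\rho^p}\Big)^{\frac1{2-p_i}}\bigg\},
\end{equation}
where $a=\alpha$ if $\lambda\ge-\e_o$, and $a=a_o$ otherwise.
\end{theorem}

\begin{theorem}[Optimality of the range]\label{T2}
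Let $\lambda<0$ and $0<a<\alpha$. There exist measurable functions $c_i(x,t)$, bounded between two positive constants, and a continuous non-negative local weak solution to
\[
\partial_tu=\sum_i\partial_i\big(c_i(x,t)|\partial_iu|^{p_i-2}\partial_iu\big)\qquad\text{in }\R^N\times\R,
\]
such that $\|u(\cdot,t)\|_\infty=u(0,t)=(T^*-t)_+^a$.
\end{theorem}

So the rate $(T^*-t)^\alpha$ holds for all equations of the class if and only if $p\ge2N/(N+1)$, and below this value no rate independent of $C_o,C_1$ exists. In particular, $\e_o$ must depend on $C_o,C_1$.

\begin{remark}
For $\lambda>0$, the local exponent $\alpha$ can also be deduced from the intrinsic $L^1$-$L^\infty$ inequality of \cite{CHS}, by letting the radius there depend on time. That argument is not available for $\lambda\le0$.
\end{remark}

\subsection*{The Cauchy--Dirichlet problem}
Now let $\Omega$ be bounded, let $T=\infty$, and impose
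\begin{equation}\label{CD}
u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0\in L^\infty(\Omega),\quad u_0\ge0,\quad u_0\not\equiv0 .
\end{equation}
We extend $u$ by zero outside $\Omega$ and denote by $T^*$ the first time at which it vanishes identically. For $x_o\in\R^N$ and $s,\theta>0$ consider the tubes
\[
\T_s(x_o,\theta)=\{x\in\R^N:\ |x_j-x_{o,j}|<s\,\theta^{\beta_j}\ \text{ for all $j$ with }p_j>p_1\}.
\]

\begin{theorem}[Lower bound]\label{T3}
Let $u$ solve \eqref{EQ}-\eqref{structure} and \eqref{CD}. Then $T^*<\infty$, and there is $c>0$, depending only on $N,p_i,C_o,C_1$ and $\operatorname{diam}\Omega$, such that
\begin{equation}\label{below}
\|u(\cdot,t)\|_\infty\ge c\,(T^*-t)^\alpha,\qquad 0\le t<T^* .
\end{equation}
Moreover, for each $x_o$, either $u$ vanishes in $\T_1(x_o,\theta)\times(T^*-\theta/2,T^*)$ for some $\theta\in(0,T^*]$, or the supremum of $u$ over $\T_2(x_o,\theta)\times(T^*-\theta,T^*)$ exceeds $c\,\theta^\alpha$ for all $\theta\in(0,T^*]$.
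\end{theorem}

The next two results concern the prototype, and $\e_o$ corresponds to $C_o=C_1=1$. A \emph{box} is a product of bounded intervals. We call $\Omega$ \emph{uniformly convex} if $\Omega=\{f>0\}$ for some $f\in C^2(\R^N)$ with negative definite Hessian. We call $(\Omega,u_0)$ \emph{bell-shaped} if $\Omega$ is convex and symmetric in each coordinate hyperplane, and $u_0$ is even in each $x_i$ and non-increasing in each $|x_i|$.

\begin{theorem}[Sharp rate up to the boundary]\label{T4}
Let $\lambda\ge-\e_o$ and let $u$ solve \eqref{prototype} and \eqref{CD}.
\begin{itemize}
\item[(i)] Suppose that $\Omega$ is a box, or else that $p_1<\dots<p_N$ and $\Omega$ is a convex polytope or is uniformly convex. Then for every $a<\alpha$ there is $C>0$ such that $\|u(\cdot,t)\|_\infty\le C(T^*-t)^a$ on $[0,T^*)$. Consequently
\[
\|u(\cdot,t)\|_\infty=(T^*-t)^{\alpha+o(1)}\qquad\text{as }t\uparrow T^* .
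\]
\item[(ii)] Suppose that $\Omega$ is a box and $u_0$ has compact support in $\Omega$, or else that $(\Omega,u_0)$ is bell-shaped. Then there is $C>0$ such that
\[
c\,(T^*-t)^\alpha\le\|u(\cdot,t)\|_\infty\le C(T^*-t)^\alpha\qquad\text{on }[0,T^*).
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Collapse of the support]\label{T5}
Let $\lambda\ge-\e_o$ and $p_1<p_2$. Let $(\Omega,u_0)$ be bell-shaped, with $\Omega$ strictly convex, and let $u$ solve \eqref{prototype} and \eqref{CD}. Then for every $h>0$ there is $t_h<T^*$ such that
\begin{equation}\label{dead}
u(x,t)=0\qquad\text{if }\ t\ge t_h\ \text{ and }\ \min_{j\ge2}|x_j|\ge h .
\end{equation}
On the other hand, for some $c'>0$ and all $t\in[T^*/2,T^*)$,
\begin{equation}\label{core}
u(\cdot,t)\ge c'(T^*-t)^\alpha\qquad\text{in }\ \prod_i\{|x_i|<c'(T^*-t)^{\beta_i}\}.
\end{equation}
\end{theorem}

Thus the measure of the support of $u(\cdot,t)$ tends to zero, although diffusion is fast in every direction. In the plane the support shrinks to a segment of the $x_1$-axis. It follows that $\|u(\cdot,t)\|_r=o((T^*-t)^\alpha)$ for every $r<\infty$, and that no multiple $g(t)u(\cdot,t)$ converges almost everywhere to a non-zero profile.

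\section{Functional Setting and Notation}\label{setting}

\subsection*{Functional Setting}
A \emph{local weak solution} to \eqref{EQ} is a function $u\in C(0,T;L^2_{loc}(\Omega))$, with $\partial_iu\in L^{p_i}_{loc}(\Omega_T)$ for all $i$, that satisfies \eqref{EQ} in the sense of distributions. In \eqref{CD} we require $u\in C([0,\infty);L^2(\Omega))$ and $\partial_iu\in L^{p_i}(\Omega\times(0,\infty))$. We also require that, for almost every $t$, $u(\cdot,t)$ lie in the closure of $C_o^\infty(\Omega)$ for the norm $\|\varphi\|_2+\sum_i\|\partial_i\varphi\|_{p_i}$. For convex $\Omega$, dilation and mollification show that this closure consists of the functions whose extension by zero has finite norm.

Test functions depending on $u$ are justified by Steklov averages \cite[Ch.~II]{DB}. Testing with $u_-$ and $(u-k)_+$ shows that solutions to \eqref{CD} are non-negative and that $\|u(\cdot,t)\|_\infty$ is non-increasing. For the prototype, the solution to \eqref{CD} exists and is unique. It is the gradient flow in $L^2(\Omega)$ of $J(u)=\sum_i\frac1{p_i}\int|\partial_iu|^{p_i}dx$. By \cite[Ch.~III]{Br}, $u$ and $J(u)$ are locally absolutely continuous for $t>0$, and for almost every $t$
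\begin{equation}\label{flow}
\frac{d}{dt}J(u)=-\|\partial_tu\|_2^2,\qquad\int u\,\partial_tu\,dx=-\sum_i\int|\partial_iu|^{p_i}dx .
\end{equation}

For $\varphi(x,t)$ bounded and compactly supported in $x$, put
\[
\E(\varphi)=\sup_t\int\varphi^2dx+\sum_i\iint|\partial_i\varphi|^{p_i}dxdt .
\]
Troisi's inequality \cite{Tr} states that $\|\varphi\|_{p^*}\le\gamma\prod_i\|\partial_i\varphi\|_{p_i}^{1/N}$, where $p^*=Np/(N-p)\le 2N/\kappa$ and $\gamma=\gamma(N,\kappa)$. Together with H\"older's and Young's inequalities it gives
\begin{equation}\label{sobolev}
\iint|\varphi|^{p\frac{N+2}N}dxdt\le\gamma\,\E(\varphi)^{1+\frac pN}.
\end{equation}

\subsection*{Notation}
The letter $\gamma$ denotes constants depending only on the data, while $c,C$ may also depend on other fixed quantities. Suprema are essential suprema. We write $K_R=(-R,R)^N$, $Q_R=K_R\times(-1,0]$, $\A_i(s)=|s|^{p_i-2}s$, $p_i'=p_i/(p_i-1)$, and
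\[
\sigma_i=\frac{2-p_i}{p_i},\qquad\sigma=\sum_i\sigma_i=1-\frac\lambda p,\qquad m=\frac2\kappa\ge\max_i\frac1{\sigma_i}.
\]
The class \eqref{EQ}-\eqref{structure}, with the same constants, and the prototype are both invariant under the addition of constants and under the \emph{intrinsic scaling}
\begin{equation}\label{scaling}
U(x,t)=\frac1M\,u\big(x_o+(\rho_1x_1,\dots,\rho_Nx_N),\,t_o+\theta t\big),\qquad\rho_i=\rho_i(M,\theta)=(\theta M^{p_i-2})^{\frac1{p_i}} .
\end{equation}
We shall use that
\begin{equation}\label{ratios}
\frac{\rho_i}{\rho_j}=\Big(\frac{\theta}{M^2}\Big)^{\frac1{p_i}-\frac1{p_j}},\qquad\qquad\rho_i(\theta^a,\theta)=\theta^{b_i},\quad b_i=b_i(a)=\frac{1-a(2-p_i)}{p_i}.
\end{equation}
All the $b_i(a)$ are positive if $a<\alpha$, and $b_i(\alpha)=\beta_i$.

\section{Proof of the local decay estimates}\label{local}

\subsection*{Reduction of the supremum: Proof of Theorem \ref{T1}}

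\begin{lemma}\label{backward}
Let $U$ be a bounded non-negative solution to \eqref{EQ}-\eqref{structure} in $Q_R$ with $U(\cdot,0)=0$. Let $1-\kappa/2\le r<1$, and let $\zeta(x)$ be Lipschitz, compactly supported in $K_R$, with $0\le\zeta\le1$. Then
\[
S:=\sup_{-1<t<0}\int U^r\zeta^mdx\le\gamma\sum_i(1-r)^{-\frac{r(p_i-1)}{2-p_i}}Z_i,\qquad Z_i=\int|\partial_i\zeta|^{r/\sigma_i}dx .
\]
\end{lemma}

\begin{proof}
Test the equation with $(U+\e)^{r-1}\zeta^m$. By \eqref{structure} and Young's inequality,
\begin{align*}
\frac1r\frac d{dt}\int(U+\e)^r\zeta^m&\ge\sum_i\int\Big[(1-r)C_o(U+\e)^{r-2}|\partial_iU|^{p_i}\zeta^m-mC_1(U+\e)^{r-1}|\partial_iU|^{p_i-1}\zeta^{m-1}|\partial_i\zeta|\Big]\\
&\ge-\gamma\sum_i(1-r)^{1-p_i}\int(U+\e)^{r+p_i-2}\zeta^{m-p_i}|\partial_i\zeta|^{p_i}.
\end{align*}
Since $r+p_i-2>0$, we may integrate over $(t,0)$ and let $\e\downarrow0$. As $m\ge r/\sigma_i$, we have $U^{r+p_i-2}\zeta^{m-p_i}\le(U^r\zeta^m)^{1-(2-p_i)/r}$. H\"older's inequality then gives
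\[
S\le\gamma\sum_i(1-r)^{1-p_i}S^{1-\frac{2-p_i}r}Z_i^{\frac{2-p_i}r}.
\]
One of the $N$ terms on the right is at least $S/N$, and the claim follows.
\end{proof}

\begin{proposition}\label{step}
There exist $\delta\in(0,1)$, $R>1$ and $\e_o>0$, depending only on the data, with the following property. If $0\le U\le1$ solves \eqref{EQ}-\eqref{structure} in $Q_R$ and $U(\cdot,0)=0$, then
\[
U\le\delta\qquad\text{in }K_1\times(-1/2,0).
\]
If $\lambda\ge-\e_o$, this holds with $\delta=4^{-1/\kappa}\le4^{-\alpha}$.
\end{proposition}

\begin{proof}
Let $\eta(\cdot)$ be given by Lemma \ref{DG}.

\emph{The general case.} Let $r=1-\kappa/2$, $\nu\in(0,1/2)$ and $K=\prod_i\{|x_i|<\nu^{-\sigma_i}\}$. Take $\zeta=1$ in $2K$ and $\zeta=0$ outside $3K$, with $|\partial_i\zeta|\le\nu^{\sigma_i}$. If $R\ge4/\nu$, Lemma \ref{backward} gives
\[
|\{U(\cdot,t)>1-\nu\}\cap2K|\le\gamma\nu^r|K|,\qquad-1<t<0 .
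\]
The function $W=\nu^{-1}\big(U(\nu^{-\sigma_1}x_1,\dots,\nu^{-\sigma_N}x_N,t)-1+\nu\big)$ solves an equation of the same class in $Q_2$. It satisfies $W\le1$ and $\iint_{Q_2}W_+\le\gamma\nu^r$. Fix $\nu$ so that $\gamma\nu^r\le\eta(1/2)$. Then $W\le1/2$ in $K_1\times(-1/2,0)$. As $K_1\subset K$, the claim holds with $\delta=1-\nu/2$.

\emph{The case $\lambda\ge-\e_o$.} For $L\ge2/\kappa$ to be chosen, set $\e_o=1/L$ and $r=1-1/L$. Then $\sigma-r\le2/L$. Let $d(x)=\max_i|x_i|^{1/\sigma_i}$, so that $|\{d<s\}|=2^Ns^\sigma$ and $d\le2^m$ in $K_2$. Take
\[
\zeta=\min\Big\{1,\Big(1-\frac1L\log\frac{d}{2^m}\Big)_+\Big\},\qquad R>2^me^L .
\]
Then $|\partial_i\zeta|\le mL^{-1}d^{-\sigma_i}$, and
\[
Z_i\le\gamma L^{-r/\sigma_i}\int_{2^m}^{2^me^L}s^{2/L}\,\frac{ds}s\le\gamma L^{1-\frac{rp_i}{2-p_i}} .
\]
Since $U\le U^r$, Lemma \ref{backward} yields
\[
\iint_{Q_2}U\,dxdt\le\gamma\sum_iL^{1-\frac r{2-p_i}}\le\gamma L^{-\kappa/2}.
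\]
We fix $L$ so that the last quantity is at most $\eta(4^{-1/\kappa})$, and apply Lemma \ref{DG}.
\end{proof}

\subsection*{Proof of Theorem \ref{T1} concluded}
Let $\delta,R$ be as in Proposition \ref{step}. Set $a=\alpha$ if $\lambda\ge-\e_o$, and $a=a_o:=\min\{1,\log_4(1/\delta)\}$ otherwise. In both cases $a\le\alpha$ and $\sqrt\delta\le2^{-a}$. Fix $\vartheta\in(0,1/2)$ with $\big(\frac{1+\vartheta}{1-\vartheta}\big)^m\le\delta^{-1/2}$. Let $B$ be $(R/\vartheta)^m$ times the quantity in braces in \eqref{rate}, and put
\[
\theta_n=2^{-n}\theta_o,\qquad h(x)=\min_i\big(1-|x_i|\rho^{-p/p_i}\big).
\]
We claim that for every $n\ge0$
\begin{equation}\label{induction}
u\le B\,2^{-an}h^{-m}\qquad\text{in }\K_\rho\times(T^*-\theta_n,T^*).
\end{equation}
This is clear for $n=0$. Assume it for $n$, take $x_o\in\K_\rho$ and let $h_o=h(x_o)$. In the box $P=\prod_i\{|x_i-x_{o,i}|<\vartheta h_o\rho^{p/p_i}\}$ we have $|h-h_o|\le\vartheta h_o$. Hence
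\[
u\le M:=B\,2^{-an}\big((1-\vartheta)h_o\big)^{-m}\qquad\text{in }P\times(T^*-\theta_n,T^*).
\]
Because $a(2-p_i)\le1$ and $m(2-p_i)\ge p_i$,
\[
\rho_i(M,\theta_n)^{p_i}\le\theta_oB^{p_i-2}h_o^{p_i}\le\rho^p(\vartheta h_o/R)^{p_i}.
\]
So Proposition \ref{step} applies to the function \eqref{scaling} with $t_o=T^*$ and $\theta=\theta_n$. For $x$ in a neighbourhood of $x_o$ and $T^*-\theta_{n+1}<t<T^*$, it gives
\[
u\le\delta M\le\sqrt\delta\,B\,2^{-an}h^{-m}\le B\,2^{-a(n+1)}h^{-m}.
\]
This proves \eqref{induction}. Since $h\ge1-2^{-1/2}$ in $\K_{\rho/2}$, \eqref{rate} follows. \qed

\subsection*{Slow extinction: Proof of Theorem \ref{T2}}
We construct a self-similar solution that concentrates at the origin, like the solutions of the second kind for very fast isotropic diffusion \cite{Ki}. In this proof $f\approx g$ means that $f/g$ lies between positive constants depending on $N,p_i,a$. For $y\in\R^N$ let $F(y)\in(0,1]$ be the unique root of
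\begin{equation}\label{implicit}
F+\sum_iX_i=1,\qquad X_i=\big(|y_i|F^{\sigma_i}\big)^{p_i'} .
\end{equation}
Then $F(0)=1$, $F\in C^1(\R^N)$, and
\[
y_i\,\partial_iF=-\frac{p_i'X_iF}{F+\sum_k\sigma_kp_k'X_k}.
\]
The denominator is $\approx1$ by \eqref{implicit}. Hence, with $b_i=b_i(a)>0$,
\begin{equation}\label{profile}
|\partial_iF|^{p_i-1}\approx|y_i|F\le1,\qquad G:=aF-\sum_ib_iy_i\partial_iF\approx F .
\end{equation}
Write $D_sy=(s^{\sigma_1}y_1,\dots,s^{\sigma_N}y_N)$. From \eqref{implicit}, $F(y)\le F(D_sy)\le F(y)/s$ for $0<s\le1$. The assumption $\lambda<0$ means $\sigma>1$, and therefore
\[
H(y):=\int_0^1G(D_sy)\,s^{\sigma-1}ds\approx F(y).
\]
For $\varphi\in C_o^\infty(\R^N)$, the change of variables $z=D_sy$ gives
\[
-\int H\sum_i\sigma_iy_i\partial_i\varphi\,dy=\int G(z)\int_0^1\frac d{ds}\varphi(D_{1/s}z)\,ds\,dz=\int G\varphi\,dz .
\]
Let $\tilde c_i=\sigma_i|y_i|H|\partial_iF|^{1-p_i}$. Then $\tilde c_i\approx1$ by \eqref{profile}, and we have just shown that $\sum_i\partial_i(\tilde c_i\A_i(\partial_iF))=-G$.

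For $\theta=T^*-t>0$ and $y_i=x_i\theta^{-b_i}$, put $u=\theta^aF(y)$ and $c_i=\tilde c_i(y)$. For $t\ge T^*$ put $u=0$ and $c_i=1$. Since $a(p_i-1)-p_ib_i=a-1$, both sides of the equation equal $-\theta^{a-1}G(y)$ for $t<T^*$. Finally, $u\to0$ uniformly as $t\uparrow T^*$, and $|\partial_iu|^{p_i}\le C\theta^{2a-1}$ is locally integrable. So $u$ is a local weak solution across $t=T^*$. \qed

\section{Proof of the lower bound}\label{lower}

The next lemma is a scale-invariant form of the localization effect of \cite{AS1}.

\begin{lemma}\label{tube}
Let $u$ be as in Theorem \ref{T3}. There is $c>0$, depending only on $N,p_i,C_o,C_1$ and $\operatorname{diam}\Omega$, such that for all $x_o\in\R^N$ and $0<\theta\le t_o$
\[
u\le c\,\theta^\alpha\ \text{ in }\T_2(x_o,\theta)\times(t_o-\theta,t_o)\quad\Longrightarrow\quad u=0\ \text{ in }\T_1(x_o,\theta)\times(t_o-\theta/2,t_o).
\]
\end{lemma}

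\begin{proof}
Let $U$ be given by \eqref{scaling} with $M=\theta^\alpha$, and assume $c\le1$. The directions with $p_i=p_1$ are not dilated, so the width of the domain in them is still at most $\operatorname{diam}\Omega$. Let $q>p_1$ be the least of $2$ and the exponents $p_j>p_1$. Set
\[
P_n=\T_{1+2^{-n}}(0,1)\times\big(-\tfrac12-2^{-n-1},0\big),\qquad Y_n=\iint_{P_n}U^q\,dxdt .
\]
Take a cut-off $\zeta_n$ between $P_{n+1}$ and $P_n$ that depends only on $t$ and on the $x_j$ with $p_j>p_1$, and let $\varphi=U\zeta_n^2$. As $U\le1$ in $P_0$, Lemma \ref{cacc} gives $\E(\varphi)\le\gamma4^nY_n$. Poincar\'e's inequality in the variable $x_1$ gives $\iint\varphi^{p_1}\le C\E(\varphi)$.

Choose $\vartheta\in(0,1)$ with $(1-\vartheta)p_1+\vartheta p\frac{N+2}N\le q$. Since $\varphi\le1$, H\"older's inequality and \eqref{sobolev} yield
\[
Y_{n+1}\le\Big(\iint\varphi^{p_1}\Big)^{1-\vartheta}\Big(\iint\varphi^{p\frac{N+2}N}\Big)^{\vartheta}\le C(4^nY_n)^{1+\frac{\vartheta p}N}.
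\]
We have $Y_0\le Cc^q$, so $Y_n\to0$ by Lemma \ref{fast} if $c$ is small.
\end{proof}

\subsection*{Proof of Theorem \ref{T3} concluded}
Lemma \ref{tube} with $t_o=\theta$ large and $x_o$ arbitrary shows that $T^*<\infty$. With $t_o=T^*$ it gives the stated alternative. If \eqref{below} failed at $t=T^*-\theta$, then $u\le c\,\theta^\alpha$ at all later times. The lemma would apply at every $x_o$, and $u$ would vanish before $T^*$. \qed

\section{Proof of the upper bound up to the boundary}\label{upper}

In this section the equation is \eqref{prototype} and $\lambda\ge-\e_o$. Let $\C\subset\R^N$ be open and convex, possibly unbounded. By a \emph{solution in $\C$} we mean a non-negative weak solution that is bounded on bounded time intervals and vanishes on $\partial\C$. The last condition means that its extension by zero is continuous in time with values in $L^2_{loc}(\R^N)$ and has $\partial_iU\in L^{p_i}_{loc}$ across $\partial\C$. We write $M(t)=\sup U(\cdot,t)$. All comparisons below are justified by Lemma \ref{comparison}, which shows in particular that $M$ is non-increasing.

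We call an affine function $\ell$ \emph{supporting} if $|D\ell|=1$ and $\inf_\C\ell=0$. In $\C$, the infimum of the supporting functions is $\dist(\cdot,\partial\C)$. If $\psi(s,t)$ is smooth and $\psi_s>0$, then
\begin{equation}\label{onedim}
\Delta_{\bf p}\,\psi(\ell(x),t)=\sum_i|\partial_i\ell|^{p_i}\big(\psi_s^{p_i-1}\big)_s,\qquad\text{where}\quad\sum_i|\partial_i\ell|^{p_i}\ge1 .
\end{equation}

\subsection*{Compactness}
The following estimate uses Kruzhkov's device of adding a variable \cite{Kr}; see \cite{AC,TT} for related gradient bounds.

\begin{lemma}\label{lip}
If $U\le M$ is a solution in $\C$ on $[t-\theta,t]$, then $|\partial_iU(\cdot,t)|\le\gamma(M^2/\theta)^{1/p_i}$ in $\R^N$ for all $i$. Moreover, $U$ is $\frac12$-H\"older continuous in time on $\R^N\times[t-\theta/2,t]$, with a constant independent of $\C$.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may assume that $M=1$ and that the time interval is $[0,1]$. Let $\psi(s,t)=2(1-e^{-s/(\kappa t)})$ for $s\ge0$. Where $\psi<1$ we have $\psi_s\ge1$, and so
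\begin{equation}\label{barrier}
\big(\psi_s^{p_i-1}\big)_s=-\frac{p_i-1}{\kappa t}\psi_s^{p_i-1}\le-\frac1t\le\psi_t .
\end{equation}
By \eqref{onedim}, $\psi(\ell,t)$ is a supersolution wherever it is smaller than $U$, for each supporting $\ell$. It tends to $2$ in $\C$ as $t\downarrow0$. Hence
\begin{equation}\label{bdry}
U(x,t)\le\psi(\dist(x,\partial\C),t).
\end{equation}

Fix $i$ and write $x=(x',x_i)$. In the convex set $D=\{(x',y,z):y>z,\ (x',y),(x',z)\in\C\}$ consider
\[
V=U(x',y,t)-U(x',z,t),\qquad W=V-\psi(y-z,t).
\]
We have
\[
\partial_tV=\partial_y\A_i(\partial_yV)+\partial_z\A_i(\partial_zV)+\sum_{j\ne i}\partial_j\big[\A_j(\partial_jU(x',y,t))-\A_j(\partial_jU(x',z,t))\big].
\]
The barrier does not depend on $x'$, and $\psi_t\ge2(\psi_s^{p_i-1})_s$ on $\{W>0\}$ by \eqref{barrier}. The same formula defines $W$ in the whole half-space $\{y>z\}$, with zero trace on $\{y=z\}$. There $W\le0$ outside $D$: this is obvious if $(x',y)\notin\C$, and follows from \eqref{bdry} if $(x',z)\notin\C$. So $W$ is admissible in the sense of Lemma \ref{comparison}, and $W\le0$. This gives $\partial_iU\le2/(\kappa t)$, and the bound from below follows by reversing $x_i$.

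Finally, let $t_1,t_2\in[1/2,1]$ and $r=|t_1-t_2|^{1/2}$. If $B_r(x)\subset\C$, testing with a mollifier supported in $B_r(x)$ gives $|U(x,t_1)-U(x,t_2)|\le\gamma r+\gamma|t_1-t_2|/r$. Otherwise both values are at most $\gamma r$.
\end{proof}

\begin{definition}\label{focusing}
An open convex set $\C$ is \emph{focusing} if there exist $a\in(0,\alpha)$ and a solution $U$ in $\C$, defined for all $t\le0$, such that
\[
U(\cdot,0)=0,\qquad M(-1)=1,\qquad M(t)\le|t|^a\quad\text{for }t\le-1 .
\]
\end{definition}

\begin{lemma}\label{limit}
Let $u$ be a solution in $\C=\bigcap_l\{f_l>0\}$, for finitely many concave functions $f_l$, and let $u(\cdot,t_o)=0$. Let $a\in(0,\alpha)$, $\theta_n>0$ and $S_n\to\infty$ satisfy
\[
M_n:=M(t_o-\theta_n)>0,\qquad M(t_o-s\theta_n)\le s^aM_n\quad\text{for }1\le s\le S_n .
\]
Choose $x_n\in\C$ with $u(x_n,t_o-\theta_n)/M_n\to1$, and let $\varrho_n$ be the diagonal matrix with entries $\rho_{n,i}=\rho_i(M_n,\theta_n)$. Suppose that, for each $l$, positive multiples of $f_l(x_n+\varrho_nx)$ converge locally uniformly to a polynomial $P_l\not\equiv0$. Then $\C'=\bigcap_l\{P_l>0\}$ is focusing.
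\end{lemma}

\begin{proof}
The functions $U_n=M_n^{-1}u(x_n+\varrho_nx,t_o+\theta_nt)$ satisfy $U_n\le\max\{1,|t|\}^a$ for $-S_n\le t\le0$. By Lemma \ref{lip}, a subsequence converges locally uniformly in $\R^N\times(-\infty,0]$ to a function $U$, Lipschitz in $x$. It obeys the same bound, with $U(0,-1)=1$ and $U(\cdot,0)=0$.

The open set $\{U(\cdot,t)>0\}$ lies in the interior of $\{P_l\ge0\}$. This interior is $\{P_l>0\}$, because $P_l$ is a non-zero concave polynomial. So $U=0$ outside $\C'$.

For $0\le\zeta\in C_o^\infty(\C'\times(-\infty,0))$ and $n,k$ large, test the difference of the equations with $(U_n-U_k)\zeta$. This gives
\[
\sum_i\iint\big(\A_i(\partial_iU_n)-\A_i(\partial_iU_k)\big)\partial_i(U_n-U_k)\,\zeta\,dxdt\to0 .
\]
By \eqref{monotone} the gradients converge in $L^2_{loc}$, so $U$ solves the equation in $\C'$.
\end{proof}

\subsection*{Liouville theorems}

\begin{lemma}\label{aligned}
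None of the following open convex sets is focusing:
\begin{itemize}
\item[(a)] a set on which some coordinate $x_j$ is bounded;
\item[(b)] a product of intervals, bounded or not;
\item[(c)] a set $\{\pm x_j>c(x_k-c')^2+c''\}$, with $c>0$ and $j\ne k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U,a$ be as in Definition \ref{focusing}, and let $b_j=b_j(a)>0$. By Lemma \ref{lip}, $|\partial_jU|\le C|t|^{a-b_j}$ for $t\le-1$.

\emph{Step 1: comparison in a strip.} Let $D\subset\C$ be open and convex, with $x_j$ bounded on $D$. Let $\tilde U$ be either $0$, or a reflection of $U$ in a hyperplane $\{x_j=h\}$ that solves the equation in $D$. We claim that if $U\le\tilde U$ on $\partial D$ for $t\le-1$, then $U\le\tilde U$ in $D$ for $t\le-1$.

We use \eqref{weighted} for $W=U-\tilde U$, and set $I(t)=\int W_+^r\omega\,dx$. Since $(a-b_j)(p_j-2)=2b_j-1$, \eqref{monotone} gives $F_j\partial_jW\ge c|t|^{2b_j-1}|\partial_jW|^2$. Along each chord of $D$ in the direction $x_j$, the weight $\omega$ varies by a factor bounded independently of $\nu$. Poincar\'e's inequality for $W_+^{r/2}$ on these chords gives $\int W_+^{r-2}|\partial_jW|^2\omega\,dx\ge cI$. Taking for $\mu$ a small multiple of $1/|t|$, we obtain
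\[
I'(t)+c|t|^{2b_j-1}I(t)\le C|t|^{r/\kappa}\,\nu,\qquad t<-1,
\]
with $c,C$ independent of $\nu$. Multiply by $\exp(-c|t|^{2b_j}/(2b_j))$ and integrate over $(-\infty,t)$. For fixed $\nu$ the function $I$ grows at most polynomially, so there is no contribution from $-\infty$. Thus $I(t)\le C(t)\nu$, and letting $\nu\downarrow0$ proves the claim.

\emph{Step 2: conclusion.} In case (a), Step 1 with $D=\C$ and $\tilde U=0$ contradicts $M(-1)=1$. This also covers (b) if one of the intervals is bounded.

Suppose next that $x_j$ is bounded below on $\C$ and that $\C+se_j\subset\C$ for all $s>0$. The reflection in $\{x_j=h\}$ maps $D=\C\cap\{x_j<h\}$ into $\C$. On $\partial D$ we have either $U=0$ or $U=\tilde U$. So Step 1 applies for every $h$, and $U(\cdot,-1)$ is non-decreasing in the direction $e_j$. The analogous statement holds for $-e_j$.

In the remaining cases of (b), and in (c), every point of $\C$ can be moved along such directions to the center of an arbitrarily large cube contained in $\C$. At that center we apply Proposition \ref{step}, after the scaling \eqref{scaling} with $M=2^a$, $\theta=2$, $t_o=0$. It follows that $M(-1)\le4^{-\alpha}2^a<1$, a contradiction.
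\end{proof}

By \eqref{ratios}, the intrinsic scaling is isotropic when $M^2=\theta$, and then it cannot turn an oblique boundary. The next lemma rules out this regime.

\begin{lemma}\label{separation}
Let $\C\ne\R^N$ and $U$ be as in Definition \ref{focusing}. Then $M(t)^2/|t|\to\infty$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $\Lambda>0$ and $r_n\to\infty$ with $M(-2r_n^2)\le\Lambda r_n$. The functions
\[
V_n(x,t)=r_n^{-1}U\big(r_nx,r_n^2(t-2)\big),\qquad0\le t\le1,
\]
are solutions in $r_n^{-1}\C$, and $V_n\le\Lambda$. Let $g(t)=\sup_\C U(\cdot,t)/\dist(\cdot,\partial\C)$. Comparison with multiples of supporting functions shows that $g$ is non-increasing. Lemma \ref{lip}, applied to $V_n$, shows that $g(-r_n^2)$ is bounded. Hence $g(t)$ increases to a limit $G\in(0,\infty)$ as $t\downarrow-\infty$.

Define
\[
S=\frac{2\Lambda}G,\qquad k=\frac{S}{\min_i(p_i-1)G^{p_i-2}},\qquad\e=\frac{G}{2ke^{kS}},\qquad\psi(s,t)=Gs-\e\big(e^{k(s-S+St)}-1\big).
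\]
On $[0,S]\times[0,1]$ we have $G/2\le\psi_s\le G$, and the choice of $k$ gives $(\psi_s^{p_i-1})_s\le\psi_t<0$ for all $i$. Moreover
\[
\psi(s,0)\ge Gs,\qquad\psi(s,t)\ge\psi(0,t)\ge0,\qquad\psi(S,t)\ge GS/2=\Lambda .
\]
Let $\ell$ be supporting for $r_n^{-1}\C$, so that $V_n\le\min\{G\ell,\Lambda\}$. By \eqref{onedim} and comparison, $V_n\le\psi(\ell,t)$ in $r_n^{-1}\C\cap\{\ell<S\}$. In this set we get $V_n(\cdot,1)\le(G-\e k)\ell$. The same inequality holds where $\ell\ge S$, since there $V_n\le\Lambda\le G\ell/2$. As $\ell$ is arbitrary, $g(-r_n^2)\le G-\e k$ for all $n$. This contradicts the definition of $G$.
\end{proof}

\begin{proposition}\label{liouville}
Let $p_1<\dots<p_N$. No finite intersection of open half-spaces is focusing, and neither is any set $\{P>0\}$, where $P(x)=\ell(x)-cx_k^2$ with $\ell$ affine and $c\ge0$.
\end{proposition}

\begin{proof}
Suppose that such a set $\C$ is focusing, with solution $U$ and exponent $a$. By Lemma \ref{aligned}, $\C\neq\R^N$. Fix $a'\in(a,\alpha)$. The continuous function $M(-\theta)\theta^{-a'}$ is positive and tends to zero at infinity, so it attains its maximum over $[n,\infty)$ at some $\theta_n$. The growth assumption of Lemma \ref{limit} then holds with $t_o=0$ and the exponent $a'$. By Lemma \ref{separation} and \eqref{ratios},
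\begin{equation}\label{separate}
\rho_{n,i}/\rho_{n,j}\to0\qquad\text{for }i<j .
\end{equation}
Compose each polynomial defining $\C$ with $x\mapsto x_n+\varrho_nx$, and divide it by the largest modulus of its coefficients. Along a subsequence we get non-zero limits, which define a focusing set $\C'$.

If the polynomials are affine, then by \eqref{separate} each limit depends on at most one variable. So $\C'$ is a product of intervals, against Lemma \ref{aligned}(b).

If $P=\ell-cx_k^2$ with $c>0$, then by \eqref{separate} at most one variable $x_j$ with $j\ne k$ survives. The limit has the form $c_0+c_1x_j+c_2x_k-c_3x_k^2$ with $c_3\ge0$. The case $c_3=0$ has just been excluded. If $c_3>0$, we contradict Lemma \ref{aligned}(a) when $c_1=0$, and Lemma \ref{aligned}(c) when $c_1\ne0$.
\end{proof}

\subsection*{Proof of Theorem \ref{T4} concluded}
The lower bounds are contained in Theorem \ref{T3}.

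(i) Suppose that $M(t)(T^*-t)^{-a}$ is unbounded for some $a\in(0,\alpha)$. Let $T^*-\theta_n$ be a maximum point of this function on $[T^*/2,T^*-1/n]$. Then $\theta_n\to0$, and $M_n=M(T^*-\theta_n)\ge\theta_n^a$ for large $n$. The growth assumption of Lemma \ref{limit} holds with $t_o=T^*$ and $S_n=T^*/(2\theta_n)$. Moreover $\rho_{n,i}\le\theta_n^{b_i(a)}\to0$. We pass to subsequences when needed.

If $\Omega$ is a box or a polytope, normalize its defining affine functions as in the last proof. Lemma \ref{limit} produces a focusing product of intervals or a focusing intersection of half-spaces. This contradicts Lemma \ref{aligned} or Proposition \ref{liouville}.

Let now $\Omega=\{f>0\}$ be uniformly convex, and put
\[
d_n=\max\Big\{f(x_n),\ \max_i|\partial_if(x_n)|\rho_{n,i},\ \max_i\rho_{n,i}^2\Big\}.
\]
By Taylor's formula, $f(x_n+\varrho_nx)/d_n$ converges locally uniformly to a concave polynomial $P$ of degree at most two. Since $D^2f$ is definite, $P\not\equiv0$. So $\{P>0\}$ is focusing.

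Suppose that $P$ is not affine. Then $d_n\le C\max_i\rho_{n,i}^2$. Hence $x_n$ approaches $\partial\Omega$, where $Df\ne0$, and therefore $\min_i\rho_{n,i}\le C\max_i\rho_{n,i}^2$. Thus $\min_i\rho_{n,i}/\max_i\rho_{n,i}\to0$. By \eqref{ratios}, $M_n^2/\theta_n$ tends to $0$ or to $\infty$, and then one of the lengths, say $\rho_{n,k}$, dominates all the others. So the quadratic part of $P$ is $-cx_k^2$. Whether or not $P$ is affine, we have contradicted Proposition \ref{liouville}.

(ii) Here reflection keeps the maximum away from the boundary, as in \cite{FM}. Let $\Omega$ be a box, and let $h>0$ be smaller than $\dist(\operatorname{supp}u_0,\partial\Omega)$ and than a third of each edge. In the layer of width $h$ along a face, $u_0=0$. By comparison, $u$ lies there below its reflection in the inner side of the layer. Doing this for each face, we see that $M(t)$ is attained at distance at least $h$ from $\partial\Omega$.

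In the bell-shaped case, $u$ is even in each $x_i$ by uniqueness. For each $h>0$, comparison in $\Omega\cap\{x_i>h\}$ shows that $u$ lies below its reflection in $\{x_i=h\}$. So $u(\cdot,t)$ is non-increasing in each $|x_i|$, and $M(t)=u(0,t)$.

In both cases the upper bound follows from Theorem \ref{T1}, applied in finitely many cubes. \qed

\section{Proof of the collapse of the support}\label{collapse}

We prove Theorem \ref{T5}. Write $x=(x_1,z)$ and $\Omega=\{|x_1|<L(z),\ z\in\Omega'\}$. The function $L$ is strictly concave and even in each variable. Hence, for $z\in\Omega'$,
\begin{equation}\label{chords}
L(z')>L(z)\qquad\text{if }|z_j'|<|z_j|\text{ for all }j .
\end{equation}
Let $\theta=T^*-t=e^{-\tau}$ and $v(x,\tau)=\theta^{-\alpha}u(x,t)$. By Theorem \ref{T4}(ii) and Lemma \ref{lip}, for $\theta\le T^*/2$,
\begin{equation}\label{vbounds}
0\le v\le C,\qquad v(0,\tau)\ge c,\qquad|\partial_iv|\le C\theta^{-\beta_i}.
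\end{equation}
This proves \eqref{core}. Recall that $\beta_1=0<\beta_j$ for $j\ge2$, and that $v$ is even and non-increasing in each $|x_i|$.

\emph{Step 1: a Lyapunov functional.} We adapt the functional of \cite{BH}. Put
\[
\mathcal F=\theta^{1-2\alpha}J(u)-\frac\alpha2\|v\|_2^2,\qquad E_i=\theta^{1-2\alpha}\int|\partial_iu|^{p_i}dx=\theta^{p_i\beta_i}\int|\partial_iv|^{p_i}dx .
\]
We have $\partial_\tau v=\theta^{1-\alpha}\partial_tu+\alpha v$ and $\alpha-(2\alpha-1)/p_i=\beta_i$. So \eqref{flow} gives
\[
\frac{d\mathcal F}{d\tau}=-\|\partial_\tau v\|_2^2-\sum_i\beta_iE_i .
\]
By \eqref{vbounds}, $\mathcal F$ is bounded below. Therefore
\begin{equation}\label{finite}
\int^\infty\Big(\|\partial_\tau v\|_2^2+\sum_{j\ge2}E_j\Big)d\tau<\infty .
\end{equation}

\emph{Step 2: the limit equation.} Choose times $\tau_n\to\infty$ at which the integrand in \eqref{finite} tends to zero, and at which the equation
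\begin{equation}\label{veq}
\partial_\tau v=\partial_1\A_1(\partial_1v)+\sum_{j\ge2}\theta^{p_j\beta_j}\partial_j\A_j(\partial_jv)+\alpha v
\end{equation}
holds. The functions $v_n=v(\cdot,\tau_n)$ are bounded, monotone in each $|x_i|$, and equi-Lipschitz in $x_1$. Along a subsequence, $v_n(\cdot,z)\to\Phi(\cdot,z)$ uniformly for almost every $z$, and $\A_1(\partial_1v_n)\to\Xi$ weakly-$*$ in $L^\infty$.

The fluxes with $j\ge2$ in \eqref{veq} tend to zero in $L^{p_j'}$, so $\partial_1\Xi=-\alpha\Phi$ in $\Omega$. Testing \eqref{veq} with $v_n$, and integrating by parts along the chords in the limit, we find
\[
\int\A_1(\partial_1v_n)\,\partial_1v_n\,dx\to\alpha\int\Phi^2dx=\int\Xi\,\partial_1\Phi\,dx .
\]
By Minty's argument, $\Xi=\A_1(\partial_1\Phi)$. Thus, for $z$ in a set $Z$ of full measure in $\Omega'$, we have $v_n(\cdot,z)\to\Phi(\cdot,z)$, and the limit is an even non-negative solution of
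\[
-\partial_1\A_1(\partial_1\Phi)=\alpha\Phi\quad\text{for }|x_1|<L(z),\qquad\Phi(\pm L(z),z)=0 .
\]

\emph{Step 3: the limit vanishes.} Let $z\in Z$ with $\Phi(0,z)>0$. Then $\Phi(\cdot,z)$ is strictly decreasing on $(0,L(z))$, and $|\partial_1\Phi|^{p_1}/p_1'+\alpha\Phi^2/2$ is constant there. Hence
\[
L(z)=\int_0^{\Phi(0,z)}\Big(\frac{\alpha p_1'}2\big(\Phi(0,z)^2-s^2\big)\Big)^{-\frac1{p_1}}ds=C(p_1)\,\Phi(0,z)^{-\sigma_1}.
\]
If no component of $z$ vanishes, take $z'\in Z$ with $|z'_j|<|z_j|$ for all $j$. By monotonicity $\Phi(0,z')\ge\Phi(0,z)>0$. The formula above then gives $L(z')\le L(z)$, against \eqref{chords}. So $\Phi=0$ almost everywhere, that is, $\|v_n\|_2\to0$.

\emph{Step 4: conclusion.} Fix $h>0$ and let $c$ be the constant of Lemma \ref{tube}. Choose $S$ with $Ce^{-\alpha S}\le c$, where $C$ is as in \eqref{vbounds}. By \eqref{finite}, $\|v(\cdot,\tau)\|_2\to0$ uniformly for $\tau\in[\tau_n,\tau_n+S]$.

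Suppose that $v(x,\tau)>c$ at a point with $\min_{j\ge2}|x_j|\ge h/2$. By monotonicity and \eqref{vbounds}, $v(\cdot,\tau)\ge c/2$ on the fixed box $\{|x_1|<c/(2C),\ |z_j|<h/2\}$. This is impossible for $\tau\in[\tau_n,\tau_n+S]$ and $n$ large. For $\tau\ge\tau_n+S$ we have $u\le Ce^{-\alpha S}\theta_n^\alpha$, where $\theta_n=e^{-\tau_n}$. Therefore, for $n$ large,
\[
u\le c\,\theta_n^\alpha\qquad\text{in }\ \Big\{\min_{j\ge2}|x_j|\ge h/2\Big\}\times(T^*-\theta_n,T^*).
\]
If also $2\theta_n^{\beta_j}\le h/2$ for all $j\ge2$, then Lemma \ref{tube} applies at every $x_o$ with $\min_{j\ge2}|x_{o,j}|\ge h$. This gives \eqref{dead} with $t_h=T^*-\theta_n/2$. \qed

\section{Appendix}\label{appendix}

\subsection*{Energy Estimates 1 - Caccioppoli-type estimates}
The first two lemmas are standard. We include the proofs to show that the constants depend only on the data.

\begin{lemma}\label{cacc}
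Let $u$ solve \eqref{EQ}-\eqref{structure} and let $w=(u-k)_+$. Let $0\le\zeta(x,t)\le1$ be Lipschitz and vanish at the initial time. Assume that $\zeta$ has compact support in space, or that $u$ vanishes on the lateral boundary and $k\ge0$. Then
\[
\E(w\zeta^2)\le\gamma\iint\Big(w^2|\partial_t\zeta|+\sum_iw^{p_i}|\partial_i\zeta|^{p_i}\Big)dxdt .
\]
\end{lemma}

\begin{proof}
Test with $w\zeta^2$. Since $p_i'\ge2$, Young's inequality gives
\[
2C_1|\partial_iw|^{p_i-1}w\,\zeta|\partial_i\zeta|\le\tfrac12C_o|\partial_iw|^{p_i}\zeta^2+\gamma w^{p_i}|\partial_i\zeta|^{p_i}.
\]
So the right-hand side of the claim bounds $\sup_t\int w^2\zeta^2+\sum_i\iint|\partial_iw|^{p_i}\zeta^2$. The product rule concludes the proof.
\end{proof}

\begin{lemma}\label{DG}
For each $\delta\in(0,1)$ there is $\eta(\delta)>0$, depending only on $\delta$ and the data, with the following property. If $W\le1$ solves \eqref{EQ}-\eqref{structure} in $Q_2$ and $\iint_{Q_2}W_+\le\eta(\delta)$, then $W\le\delta$ in $K_1\times(-1/2,0)$.
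\end{lemma}

\begin{proof}
Let $k_n=\delta(1-2^{-n-1})$, and let $Y_n$ be the measure of $\{W>k_n\}$ in $K_{1+2^{-n}}\times(-\frac12-2^{-n-1},0)$. Since $(W-k_n)_+\le1$, Lemma \ref{cacc} and \eqref{sobolev} give
\[
(\delta2^{-n-2})^{p\frac{N+2}N}Y_{n+1}\le\gamma(4^nY_n)^{1+\frac pN}.
\]
As $Y_0\le2\eta/\delta$, the claim follows from Lemma \ref{fast}.
\end{proof}

\subsection*{Energy Estimates 2 - Comparison in unbounded sets}
For real numbers $s\ne s'$ and $F=\A_i(s)-\A_i(s')$ one has the elementary inequalities
\begin{equation}\label{monotone}
|F|^{p_i'}\le\gamma\,F\,(s-s'),\qquad F\,(s-s')\ge(p_i-1)\max\{|s|,|s'|\}^{p_i-2}|s-s'|^2 .
\end{equation}
Let $D\subset\R^n$ be open and convex, with $n\le N+1$, and let $q_1,\dots,q_n\in[1+\kappa,2-\kappa]$. We call $W$ \emph{admissible} in $D\times(t_1,t_2)$ if the following conditions hold.
\begin{itemize}
\item[(A1)] $\partial_tW=\sum_i\partial_iF_i+g$ weakly, with $F_i\in L^{q_i'}_{loc}$ and $g\in L^\infty_{loc}$ on $\overline D\times(t_1,t_2)$. On $\{W>0\}$ we have $g\le0$ and $|F_i|^{q_i'}\le\gamma F_i\partial_iW$ for each $i$.
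\item[(A2)] The extension of $W_+$ by zero is bounded, is continuous in time with values in $L^2_{loc}(\R^n)$, and satisfies $\partial_iW_+\in L^{q_i}_{loc}(\R^n\times(t_1,t_2))$.
\end{itemize}
By \eqref{monotone}, (A1) holds for $W=U-\psi$ if $U$ solves \eqref{prototype} and $\psi$ is either a solution or a smooth function that is a supersolution on $\{U>\psi\}$. Condition (A2) expresses that $U\le\psi$ on $\partial D$.

\begin{lemma}\label{comparison}
Let $W$ be admissible, $r=N+2$, $\mu,\nu\in(0,1]$, and $\omega=\exp\big(-\sum_i\nu^{(2-q_i)/q_i}|x_i|\big)$. Then
\begin{equation}\label{weighted}
\frac d{dt}\int W_+^r\omega\,dx+\sum_i\int W_+^{r-2}F_i\,\partial_iW\,\omega\,dx\le\gamma\mu\int W_+^r\omega\,dx+\gamma\mu^{-r/\kappa}\nu .
\end{equation}
In particular, if $W_+(\cdot,t)\to0$ in $L^1_{loc}$ as $t\downarrow t_1$, then $W\le0$.
\end{lemma}

\begin{proof}
Test with $W_+^{r-1}\omega\chi^2$, where $\chi$ is a cut-off function of a large ball. By Young's inequality and (A1), the terms containing $\partial_i\omega$ and $\partial_i\chi$ are absorbed on the left, up to
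\[
\gamma\sum_i\int\big(\nu^{2-q_i}+|\partial_i\chi|^{q_i}\big)W_+^{r-2+q_i}\omega\,dx .
\]
Since $W_+$ is bounded, we may let $\chi\uparrow1$. Distinguishing whether or not $\nu^{2-q_i}\le\mu W_+^{2-q_i}$, we get
\[
\nu^{2-q_i}W_+^{r-2+q_i}\le\mu W_+^r+\mu^{-r/\kappa}\nu^r .
\]
As $\int\omega\,dx\le2^n\nu^{-N-1}$, this proves \eqref{weighted}. For the last statement take $\mu=1$, apply Gronwall's lemma and let $\nu\downarrow0$.
\end{proof}

\subsection*{Algebraic Lemma}

\begin{lemma}[{\cite[Ch.~I, Lemma 4.1]{DB}}]\label{fast}
Let $Y_n\ge0$ satisfy $Y_{n+1}\le Cb^nY_n^{1+\epsilon}$, with $C,b>1$ and $\epsilon>0$. If $Y_0\le C^{-1/\epsilon}b^{-1/\epsilon^2}$, then $Y_n\to0$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. 58 (2009), 351--380.

\bibitem{AS1} S. Antontsev, S. Shmarev, \emph{Localization of solutions of anisotropic parabolic equations}, Nonlinear Anal. 71 (2009), e725--e737.

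\bibitem{AS2} S. Antontsev, S. Shmarev, \emph{Vanishing solutions of anisotropic parabolic equations with variable nonlinearity}, J. Math. Anal. Appl. 361 (2010), 371--391.

\bibitem{BH} J. G. Berryman, C. J. Holland, \emph{Stability of the separable solution for fast diffusion}, Arch. Rational Mech. Anal. 74 (1980), 379--388.

\bibitem{BF} M. Bonforte, A. Figalli, \emph{Sharp extinction rates for fast diffusion equations on generic bounded domains}, Comm. Pure Appl. Math. 74 (2021), 744--789.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CHS} S. Ciani, E. Henriques, I. I. Skrypnik, \emph{The impact of intrinsic scaling on the rate of extinction for anisotropic non-Newtonian fast diffusion}, arXiv preprint, September 2023.

\bibitem{Da} E. N. Dancer, \emph{Some notes on the method of moving planes}, Bull. Austral. Math. Soc. 46 (1992), 425--434.

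\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{DK} E. DiBenedetto, Y. C. Kwong, \emph{Harnack estimates and extinction profile for weak solutions of certain singular parabolic equations}, Trans. Amer. Math. Soc. 330 (1992), 783--811.

\bibitem{DKV} E. DiBenedetto, Y. C. Kwong, V. Vespri, \emph{Local space-analyticity of solutions of certain singular parabolic equations}, Indiana Univ. Math. J. 40 (1991), 741--765.

\bibitem{FVV} F. Feo, J. L. V\'azquez, B. Volzone, \emph{Anisotropic $p$-Laplacian evolution of fast diffusion type}, Adv. Nonlinear Stud. 21 (2021), 523--555.

\bibitem{FH} A. Friedman, M. A. Herrero, \emph{Extinction properties of semilinear heat equations with strong absorption}, J. Math. Anal. Appl. 124 (1987), 530--546.

\bibitem{FM} A. Friedman, B. McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. 34 (1985), 425--447.

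\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{Ki} J. R. King, \emph{Self-similar behaviour for the equation of fast nonlinear diffusion}, Phil. Trans. Roy. Soc. London A 343 (1993), 337--375.

\bibitem{Kr} S. N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. 16 (1967), 329--346.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations}, Indiana Univ. Math. J. 56 (2007), 879--908.

\bibitem{SV} G. Savar\'e, V. Vespri, \emph{The asymptotic profile of solutions of a class of doubly nonlinear equations}, Nonlinear Anal. 22 (1994), 1553--1565.

\bibitem{TT} Al. S. Tersenov, Ar. S. Tersenov, \emph{Existence of Lipschitz continuous solutions to the Cauchy--Dirichlet problem for anisotropic parabolic equations}, J. Funct. Anal. 272 (2017), 3965--3986.

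\bibitem{Tr} M. Troisi, \emph{Teoremi di inclusione per spazi di Sobolev non isotropi}, Ricerche Mat. 18 (1969), 3--24.

\end{thebibliography}

\end{document}
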